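\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\rt}{\mathsf r}
\newcommand{\eps}{\epsilon}
\newcommand{\Ser}{\mathrm{Ser}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\Fill}{\mathrm{fill}}
\allowdisplaybreaks

\title{Optimal online metric allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the metric allocation problem, an online algorithm spreads a divisible resource over an $n$-point metric space. It pays for transporting the resource, and at each point it pays a convex function of the amount held there. Bansal and Coester proved a competitive ratio of $O(\log n)$ on weighted stars and asked whether a polylogarithmic ratio is possible on all metrics.

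We prove ratios of $O(\log^2 n)$ on every metric and $O(\log n)$ on every ultrametric. Both bounds are optimal. In both cases the service cost is exactly $1$-competitive, which is new even on stars, and the cost functions need not be monotone.

The proof reduces each online step to following a random allocation of known distribution. We estimate the tail of the mass in each subtree of a hierarchically separated tree, partly in absolute terms and partly as a share of the tail at an ancestor. The errors of these estimates telescope along root-leaf paths, at whatever scale the instance is played.
\end{abstract}

\section{Introduction}

We study the \emph{metric allocation problem} (MAP) of Bansal and Coester~\cite{BC22}. Let $(M,d)$ be a metric space with $n\ge2$ points. An \emph{allocation} is a point of $\Delta=\{x\in\R_+^M\colon\sum_ix_i=1\}$. At time $t=1,2,\dots$ the algorithm sees a cost function
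\[
c_t(x)=\sum_{i\in M}c_{t,i}(x_i),\qquad c_{t,i}\colon[0,1]\to[0,\infty]\text{ convex},
\]
which is finite somewhere on $\Delta$. It then moves from $x(t-1)$ to some $x(t)\in\Delta$. Its \emph{service cost} and \emph{movement cost} are
\[
\Ser(x)=\sum_tc_t(x(t)),\qquad \Mov(x)=\sum_t\norm{x(t)-x(t-1)},
\]
where $\norm{\cdot}$ is the cost of an optimal transport under $d$. In~\cite{BC22} the functions $c_{t,i}$ are also required to be monotone. We do not need this assumption.

Three well-known problems are special cases.
\begin{itemize}
\item \textbf{Metrical task systems (MTS).} With linear $c_{t,i}$, an allocation is the distribution of the state of a randomized MTS algorithm.
\item \textbf{$\boldsymbol k$-server.} A request at $i$ in the fractional $k$-server problem is the cost function that is infinite if $x_i<1/k$ and zero otherwise.
\item \textbf{Separable convex function chasing.} On a weighted star, where $d(i,j)=w_i+w_j$, MAP is the problem of chasing separable convex functions on the simplex in a weighted $\ell_1$-norm.
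\end{itemize}

As in~\cite{BC22}, the service (or movement) cost is called \emph{$\alpha$-competitive} if it is at most $\alpha$ times the total offline cost, plus a constant independent of the cost sequence.

\subsection{Beyond star metrics}

Bansal and Coester gave an algorithm for weighted stars with $(1+\eps)$-competitive service cost and $O(1/\eps+\log n)$-competitive movement cost. They asked for a polylogarithmic ratio on general metrics, and conjectured that $O(\log n)$ is achievable on hierarchically separated trees (HSTs). To our knowledge, the best previous bound in either setting is the $O(n)$ that holds for chasing arbitrary convex functions in any norm~\cite{Sel20}.

\paragraph{The missing scale.}
The obstacle identified in~\cite{BC22} is that MAP has no unit of mass. In the $k$-server problem the resource comes in $k$ pieces, and the known guarantees grow with $k$. This includes the recent $O(\log^2k)$ bound of OpenAI~\cite{Ope26}. An instance of MAP can be played in an arbitrarily small part of the simplex, and this part can change over time. It therefore corresponds to $k\to\infty$. On a tree, different subtrees can also be active at unrelated scales.

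\subsection{Results and techniques}

Our main result determines the worst-case competitive ratio of MAP.

\begin{theorem}\label{thm:general}
On every $n$-point metric space, there is a deterministic algorithm for MAP with $1$-competitive service cost and $O(\log^2n)$-competitive movement cost.
\end{theorem}

\begin{theorem}\label{thm:ultra}
On every $n$-point ultrametric (in particular, on every HST) and on every $n$-point weighted star, there is a deterministic algorithm for MAP with $1$-competitive service cost and $O(\log n)$-competitive movement cost.
\end{theorem}

By the lower bounds for MTS in~\cite{BCR23}, the ratio $O(\log^2n)$ is optimal for some metrics, and the ratio $O(\log n)$ is optimal for every metric covered by Theorem~\ref{thm:ultra}. On stars, Theorem~\ref{thm:ultra} removes the dependence on $\eps$ from the result of~\cite{BC22}.

\paragraph{Refined guarantees.}
Both theorems follow from a statement that treats the two offline costs separately. Coester and Lee~\cite{CL19} proved a guarantee of this kind for MTS.

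\begin{theorem}\label{thm:hst}
For every $n$-point $16$-HST and every $\kappa\ge1$, there is a deterministic algorithm $x$ for MAP such that every offline trajectory $y$ satisfies
\begin{align*}
\Ser(x)&\le \Ser(y)+\Mov(y)/\kappa+O(1),\\
\Mov(x)&\le O(\kappa\log n)\cdot\big(\Ser(y)+\Mov(y)/\kappa\big)+O(1).
\end{align*}
The additive terms depend only on the metric and $\kappa$.
\end{theorem}

\paragraph{Following a random allocation.}
By a separation argument, it suffices to handle the situation in which the offline allocation is a random vector $Y$ of known distribution. We must then move to an allocation that is almost as cheap as $Y$ for \emph{all} cost functions, and pay for the move with a potential. The permitted error $\eps$ is the Lagrange multiplier of the movement constraint. One pair of potentials works for all $\eps\ge0$ in the relevant range, and this is why no $\eps$ remains in the service cost.

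\paragraph{Tail averages.}
It is enough to place each $x_i$ between the averages of $Y_i$ over its lowest and over its highest $(1-O(\eps\log n))$-fraction of outcomes. This condition commutes with shifting and rescaling $Y$, so it involves no unit of mass. We maintain a similar condition for subtrees. Descending from a subtree with $n_u$ leaves to one with $n_v\le n_u/2$ leaves loses $O(\eps\log(n_u/n_v))$, and these losses sum to $O(\eps\log n)$.

\subsection{Other related work}

Allocation problems with $k$ units of resource were developed as a tool for the $k$-server problem in~\cite{CMP08,BBN10,BBMN15}. For MTS, the ratios $O(\log n)$ on HSTs and $O(\log^2n)$ in general are due to~\cite{BCLL19}. Our one-dimensional potentials and their parameters are adapted from the conditional entropy of~\cite{CL19}. We also follow that paper in using a second potential for the movement cost and in passing to general metrics.

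The work closest to our proof is~\cite{Ope26}. It uses the posterior distribution of the offline optimum to allocate $k$ servers on an HST with a loss of $O(\log k)$. Several of our ingredients have counterparts there: threshold probabilities of subtree masses, slack that depends on the size of a subtree, separate coarse and fine estimates, and a rule that gives the remainder to a dominant child. Its thresholds are the integers $1,\dots,k$, and it measures the size of a subtree in servers. We use none of its results. Minimax and posteriors are also used for other fractional online problems in~\cite{KMPS26}.

Our separation argument is in the style of Blackwell's approachability theorem~\cite{Bla56}. Lemma~\ref{lem:tails}(b) is a case of an inequality of Embrechts, Liu and Wang~\cite{ELW18}; we reprove it because we need the variant in part~(c). Heavy and light vertices go back to~\cite{ST83}.

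\subsection{Organization}

Section~\ref{sec:prelim} sets up notation and two elementary tools. Section~\ref{sec:reduction} reduces MAP to following a random allocation. Section~\ref{sec:caps} contains the main construction, which maintains upper limits on the masses of subtrees. Section~\ref{sec:alg} turns these limits into an allocation and proves the theorems. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We write $[a]_+=\max\{a,0\}$, and $\log$ has base $2$. When a quantity $q$ changes to $q'$, we write $\delta q=q'-q$. Random variables take finitely many values and are defined on an atomless probability space.

\paragraph{HSTs.}
A \emph{$16$-HST} is a tree with root $\rt$ and leaf set $M$ in which every internal vertex has at least two children. Each vertex has a label $d_u$. The label is zero exactly at the leaves, and $d_v\le d_{p(v)}/16$, where $p(v)$ is the parent of $v$. The distance between two leaves is the label of their lowest common ancestor.

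Let $n_v$ be the number of leaves below $v$, and let $w_v=d_{p(v)}$. For $z\in\R^M$, let $z_v$ be the sum of $z$ over the leaves below $v$. For a vector $z$ indexed by some non-root vertices, put $\norm z_w=\sum_vw_v|z_v|$. For $z\in\R^M$ this sum runs over all non-root vertices. If $z_\rt=0$, then $\norm z=\sum_{v\ne\rt}\frac12(w_v-d_v)|z_v|$, and so
\begin{equation}\label{eq:norms}
\norm z\le\norm z_w\le3\norm z.
\end{equation}

\paragraph{Heavy and light vertices.}
A vertex $v\ne\rt$ is \emph{heavy} if $n_v>n_{p(v)}/2$, and \emph{light} otherwise. Every leaf is light, and no vertex has two heavy children. For an internal vertex $u$, let $C(u)$ be the set of light proper descendants $v$ of $u$ such that all vertices strictly between $u$ and $v$ are heavy. The subtrees of the vertices in $C(u)$ partition the leaves below $u$.

A \emph{head} is an internal vertex that is light or is the root. Each light vertex $v$ lies in $C(u)$ for exactly one head $u$, the \emph{head of $v$}. We have $n_v\le n_u/2$, and $w_v\le w_u/16$ if $u\ne\rt$. We order each $C(u)$ by non-increasing $w_v$.

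\paragraph{Filling.}
For $t\in\R$ and capacities $b_1,\dots,b_m\ge0$, let
\[
\Fill(t;b)_v=\min\Big\{b_v,\Big[t-\sum_{v'<v}b_{v'}\Big]_+\Big\}.
\]
The coordinates of this vector sum to $\min\{[t]_+,\sum_vb_v\}$.

\begin{lemma}\label{lem:fill}
If $w_1\ge\dots\ge w_m\ge0$, then $\sum_vw_v|\delta\,\Fill(t;b)_v|\le w_1|\delta t|+2\sum_vw_v|\delta b_v|$.
\end{lemma}
\begin{proof}
Change one argument at a time. Raising $t$ by $s$ raises the coordinates by at most $s$ in total. Raising $b_v$ by $s$ leaves the earlier coordinates unchanged, raises coordinate $v$ by at most $s$, and lowers the later ones by at most $s$ in total.
\end{proof}

\paragraph{Tail averages.}
For a random variable $Z\ge0$, $\alpha\in(0,1]$ and $\gamma\in[0,1]$, define
\[
A_{\alpha,\gamma}(Z)=\int_0^\infty\min\Big\{1,\frac{[\Pr(Z>s)-\gamma]_+}{\alpha}\Big\}\,ds,\qquad A_\alpha=A_{\alpha,0}.
\]
This quantity is non-decreasing in $Z$ and non-increasing in $\alpha$ and $\gamma$. The number $A_\alpha(Z)$ is the mean of $Z$ conditioned on its highest $\alpha$-fraction of outcomes. The parameter $\gamma$ first discards the highest $\gamma$-fraction.

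\begin{lemma}\label{lem:tails}
Let $\alpha\in(0,1]$.
\begin{enumerate}
\item[(a)] If $Y\in[0,1]$ is random and $1-A_\alpha(1-Y)\le x\le A_\alpha(Y)$, then $c(x)\le\E c(Y)/\alpha$ for every convex $c\colon[0,1]\to[0,\infty]$.
\item[(b)] Let $Z=\sum_vZ_v$ with $Z_v\ge0$, and let $\gamma=\sum_v\gamma_v\le1/8$ with $\gamma_v\ge0$. Then $A_{\alpha,\gamma}(Z)\le\sum_vA_{\alpha,\gamma_v}(Z_v)$.
\item[(c)] In the setting of (b), suppose that $\alpha+8\gamma\le1$ and that there are numbers $a,a_v$ with
\[
\Pr(Z\ge a)\ge\tfrac14,\qquad \Pr(Z_v\ge a_v)\ge\tfrac14\ \text{ for all }v,\qquad Z\le\max\Big\{a,\sum_va_v\Big\}.
\]
Then $A_{\alpha+8\gamma}(Z)\le\sum_vA_{\alpha,\gamma_v}(Z_v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), each of the two bounds on $x$ is the mean of $Y$ conditioned on an event of probability $\alpha$. By Jensen's inequality and $c\ge0$, the claim holds at both bounds. By convexity it holds between them.

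For (b) and (c), let $q_v=\inf\{s\ge0\colon\Pr(Z_v>s)\le\alpha+\gamma_v\}$ and $q=\sum_vq_v$. Let $B_v$ be an event of probability $\gamma_v$ on which $Z_v$ takes its highest values. Then
\[
A_{\alpha,\gamma_v}(Z_v)=q_v+\E\big[\1_{B_v^c}\,[Z_v-q_v]_+\big]/\alpha.
\]
Let $\Gamma$ be the event that no $B_v$ occurs, so $\Pr(\Gamma)\ge1-\gamma$. Put $W=\1_\Gamma\sum_v[Z_v-q_v]_+$. We have
\[
\sum_vA_{\alpha,\gamma_v}(Z_v)\ge q+\E W/\alpha\qquad\text{and}\qquad W\ge\1_\Gamma[Z-q]_+.
\]
The second inequality gives $\E W\ge\int_q^\infty[\Pr(Z>s)-\gamma]_+ds$. Hence $A_{\alpha,\gamma}(Z)\le q+\E W/\alpha$, proving (b).

In (c), each of the events $Z\ge a$ and $Z_v\ge a_v$ meets $\Gamma$ in probability at least $1/8$. Therefore $8\,\E W\ge[a-q]_+$ and $8\,\E W\ge\sum_v[a_v-q_v]_+$. The upper bound on $Z$ now shows that $[Z-q]_+\le8\,\E W$ in every outcome. Using this outside $\Gamma$, we get $\E[Z-q]_+\le(1+8\gamma)\E W$. Thus
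\[
A_{\alpha+8\gamma}(Z)\le q+\frac{\E[Z-q]_+}{\alpha+8\gamma}\le q+\frac{1+8\gamma}{\alpha+8\gamma}\,\E W\le q+\frac{\E W}{\alpha}.\qedhere
\]
\end{proof}

\section{Reduction to following a random allocation}\label{sec:reduction}

Let $K,L\ge1$. A \emph{$(K,L)$-system} consists of a set of states $\xi$, a map $\xi\mapsto x(\xi)$ onto $\Delta$, and bounded real functions $\Phi(\xi,y)$ and $\Psi(\xi)$, where $y\in\Delta$. We require that $\Phi$ is $K$-Lipschitz in $y$ with respect to $\norm\cdot$. We also require that for every state $\xi$, every random $Y\in\Delta$ and every $\eps\in[0,1/L]$, there is a state $\xi'$ with
\begin{gather}
\E\big[\Phi(\xi',Y)-\Phi(\xi,Y)\big]+\eps\big(\norm{x(\xi')-x(\xi)}+\Psi(\xi')-\Psi(\xi)\big)\le0,\label{eq:R1}\\
c(x(\xi'))\le(1+\eps L)\,\E c(Y)\quad\text{for every cost function }c.\label{eq:R2}
\end{gather}

\begin{lemma}\label{lem:reduction}
Given a $(K,L)$-system and $\kappa\ge1$, there is a deterministic algorithm that satisfies the guarantees of Theorem~\ref{thm:hst} with $\kappa KL$ in place of $O(\kappa\log n)$.
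\end{lemma}
\begin{proof}
We first describe a randomized algorithm. It starts in a state $\xi_0$ with $x(\xi_0)=x(0)$. Suppose that it is in state $\xi$ when $c=c_t$ arrives, and let $\zeta=2^{-t}$. A \emph{move} is a pair $(\xi',\sigma)$ with $c(x(\xi'))\le\sigma<\infty$. Moves exist, by \eqref{eq:R2} for a deterministic $Y$ of finite cost. For a move and an allocation $y$ of finite cost, define
\begin{align*}
P_y&=\sigma+\Phi(\xi',y)-\Phi(\xi,y)-c(y),\\
P_0&=\norm{x(\xi')-x(\xi)}+\Psi(\xi')-\Psi(\xi)-L\sigma.
\end{align*}
We claim that there is a finitely supported distribution on moves with $\E P_0\le\zeta$ and $\E P_y\le3\zeta$ for all such $y$.

Partition the allocations of finite cost into finitely many sets of diameter at most $\zeta/(2K)$. From each set pick a point whose cost is within $\zeta$ of the infimum on that set, and let $F$ be the set of chosen points. If $\tilde y\in F$ represents $y$, then $P_y\le P_{\tilde y}+2\zeta$. So it suffices to show that the convex hull of the vectors $(P_0,(P_y)_{y\in F})$ meets the open set where all coordinates are below $\zeta$.

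If it does not, separation gives weights $\eps\ge0$ and $\mu_y\ge0$, not all zero, such that
\begin{equation}\label{eq:sep}
\eps P_0+\sum_{y\in F}\mu_yP_y>0\qquad\text{for every move.}
\end{equation}
Letting $\sigma\to\infty$ shows that $\sum_y\mu_y\ge\eps L$. We may therefore normalize so that $\sum_y\mu_y=1$, and then $\eps\le1/L$. Let $Y$ have distribution $\mu$, take $\xi'$ from the definition of a system, and set $\sigma=c(x(\xi'))$. By \eqref{eq:R1} and \eqref{eq:R2}, the left side of \eqref{eq:sep} is at most
\[
(1-\eps L)\sigma-\E c(Y)\le-\eps^2L^2\,\E c(Y)\le0.
\]
This contradiction proves the claim.

The algorithm draws $(\xi_t,\sigma_t)$ from this distribution. Fix an offline trajectory $y$ of finite cost. Summing the bounds on $P_{y(t)}$, and using that $\Phi$ is bounded and $K$-Lipschitz, gives
\[
\sum_t\E\sigma_t\le\Ser(y)+K\Mov(y)+O(1).
\]
The expected service cost is at most $\sum_t\E\sigma_t$. Summing the bounds on $P_0$ shows that the expected movement cost is at most $L\sum_t\E\sigma_t+O(1)$. The deterministic algorithm $x(t)=\E\,x(\xi_t)$ obeys the same bounds, by convexity. Running it on the cost functions $\kappa Kc_t$ proves the lemma.
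\end{proof}

From now on the metric is a $16$-HST, and
\[
L=88\log n,\qquad 0\le\eps\le1/L.
\]
Our goal is to construct an $(O(1),L)$-system. Its states and potentials must not depend on $\eps$.

\section{Caps on the masses of subtrees}\label{sec:caps}

Fix $N\in\{1,n-1\}$. In this section $y$ ranges over the vectors in $[0,1]^M$ with $y_\rt=N$, and $Y$ is a random such vector. The case $N=n-1$ will be applied to the complement of an allocation.

\subsection{Overview}

We will maintain a \emph{cap} $h_v$ at each light vertex, with $h_v\le A_{\alpha_v}(Y_v)$ for some $\alpha_v$ close to $1$. The caps must be large enough that mass can be passed down the tree: a head $u$ needs $h_u\le\sum_{v\in C(u)}h_v$.

The natural approach is to estimate $\Pr(Y_v>s)$ for each threshold $s$ and integrate. Let $\theta_v=n_v/n_u$. With a Lipschitz potential we can afford relative error about $\eps\log(1/\theta_v)$ and additive error about $\eps\theta_v$. The additive error means that we lose sight of rare events. This is a problem when a rare event carries most of the cap $h_u$, since that cap must be covered by the vertices in $C(u)$.

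We therefore keep a rough median $a_v$ of each $Y_v$, and let $T_v=[Y_v-a_v]_+$ be the excess over it. We attribute the excess $T_u$ to the vertices of $C(u)$, giving $V_v\le T_v$ to $v$. Vertex $v$ estimates only the \emph{ratio} $\E V_v/\E T_u$, and inherits this share of the part of $h_u$ that comes from $T_u$. The remainders $Z_v=Y_v-V_v$ have a sum that is bounded in terms of the medians. By Lemma~\ref{lem:tails}(c), their rare events can be ignored.

\subsection{A one-dimensional tracker}

All estimates other than the medians use the same rule. Let $\theta\in(0,1]$ and $\eta\ge1$ satisfy $\ln(1+\eta/\theta)\le\eta$. For $f\in[0,1]$, put
\[
G(f)=\int_0^f\frac{ds}{\eta s+\theta}\in[0,1],\qquad H(f)=\int_0^f\frac{s\,ds}{\eta s+\theta}\in[0,f/\eta].
\]
Given two further parameters $j,k\in\R$, define
\[
\varphi(f;V,T)=T\,H(f)-V\,G(f),\qquad\psi(f)=f+j\,G(f)-k\,H(f).
\]
We call $(\theta,\eta,j,k)$ the \emph{type} of the tracker. Note that $\varphi$ is linear in $(V,T)$, so it commutes with expectations over these arguments.

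\begin{lemma}\label{lem:tracker}
For all $f\in[0,1]$, $V,T\in\R$ and $\lambda\ge0$, there is $f'\in[0,1]$ such that
\begin{align}
\varphi(f';V,T)+\lambda\psi(f')+\lambda|f'-f|&\le\varphi(f;V,T)+\lambda\psi(f),\label{eq:tr0}\\
(T-\lambda k)f'&\le V-\lambda j&&\text{if }f'>0,\label{eq:tr1}\\
(T-\lambda k+2\lambda\eta)f'&\ge V-\lambda j-2\lambda\theta&&\text{if }f'<1.\label{eq:tr2}
\end{align}
\end{lemma}
\begin{proof}
Let $f'$ minimize the left side of \eqref{eq:tr0}, taking $f'=f$ if that is a minimizer. Then \eqref{eq:tr0} holds. The derivative of $\varphi+\lambda\psi$ at $f'$ is
\[
\lambda+\frac{(T-\lambda k)f'-(V-\lambda j)}{\eta f'+\theta}.
\]
By minimality, it is at most $\lambda$ if $f'>0$ and at least $-\lambda$ if $f'<1$.
\end{proof}

We refer to this as \emph{updating $f$ with $(V,T,\lambda)$}. We will often update a step function $f\colon[0,n_v]\to[0,1]$ pointwise, with $V$ a step function of the argument. The result is again a step function. For such $f$ and $z\in[0,n_v]$, write
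\[
\varphi[f;z]=\int_0^{n_v}\varphi(f(s);\1_{z>s},1)\,ds,\qquad\psi[f]=\int_0^{n_v}\psi(f(s))\,ds.
\]
Since $G\in[0,1]$, the function $\varphi[f;z]$ is $1$-Lipschitz in $z$.

\subsection{Formal description}

Throughout this section, $u$ denotes the head of the light vertex $v$ unless stated otherwise. Define
\[
\theta_v=n_v/n_u,\qquad\eta_v=2\log(1/\theta_v),\qquad k_v=22\log(n/n_v),\qquad\alpha_v=1-\eps k_v,
\]
and $\alpha_\rt=1$. Then $\eta_v\ge2$, $\sum_{v\in C(u)}\theta_v=1$, and
\begin{equation}\label{eq:alpha}
\alpha_v=\alpha_u-11\eps\eta_v\ge3/4.
\end{equation}
Also $\ln(1+\eta_v/\theta_v)\le\ln(1+\eta_v)+\ln(1/\theta_v)\le0.55\eta_v+0.35\eta_v$, so $(\theta_v,\eta_v)$ are valid tracker parameters.

\paragraph{States.}
A \emph{cap state} stores the following at each light vertex $v$:
\begin{itemize}
\item a number $a_v\in[0,n_v]$;
\item step functions $f_v,g_v\colon[0,n_v]\to[0,1]$, which are trackers of type $(\theta_v,\eta_v,0,k_v)$;
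\item a number $\pi_v\in[0,1]$, which is a tracker of type $(\theta_v,\eta_v,0,3\eta_v)$.
\end{itemize}
We require $\sum_{v\in C(u)}\pi_v\le2$ for each head $u$. The function $\varphi_v$ is the same for both types. We write $\psi_v$ for the function $\psi$ of the first type and $\tilde\psi_v$ for that of the second.

Set $a_\rt=h_\rt=N$ and $D_\rt=0$. From the top down, define
\begin{equation}\label{eq:caps}
D_v=\max\Big\{\int_{a_v}^{n_v}g_v,\ \int_{a_v}^{n_v}f_v+\pi_vD_u\Big\},\qquad h_v=\int_0^{a_v}g_v+D_v.
\end{equation}
Given a cap state and a vector $y$, let $T_v=[y_v-a_v]_+$ at the light vertices and $T_\rt=0$. For each head $u$, let
\[
(V_v)_{v\in C(u)}=\Fill\big(T_u;(T_v)_{v\in C(u)}\big),\qquad Z_v=y_v-V_v.
\]
We have $0\le V_v\le T_v$ and $\sum_{v\in C(u)}V_v\le T_u$. In particular, $\min\{y_v,a_v\}\le Z_v\le y_v$ and $[Z_v-a_v]_+=T_v-V_v$.

\paragraph{Update.}
Given $Y$ and $\eps$, the new state is obtained in three steps.
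\begin{enumerate}
\item Let $a_v'$ minimize $\E|Y_v-a|+\frac12|a-a_v|$ over $a\in[0,n_v]$. In the next two steps, $T,V,Z$ are the random variables defined by $Y$ and $a'$.
\item For each $s$, update $g_v(s)$ with $(\Pr(Y_v>s),1,\eps)$ and $f_v(s)$ with $(\Pr(Z_v>s),1,\eps)$.
\item From the top down, update $\pi_v$ with $(\E V_v,\E T_u,\eps D_u')$. Here $D'_u$ is the value of \eqref{eq:caps} in the new state.
\end{enumerate}

\subsection{Analysis of the caps}

In this subsection all symbols refer to the new state, and we omit the primes. Taking one-sided derivatives in Step~1 gives
\begin{equation}\label{eq:median}
\Pr(Y_v\ge a_v)\ge1/4,\qquad\Pr(Y_v>a_v)\le3/4.
\end{equation}
Both bounds also hold at the root. By \eqref{eq:alpha}, $\alpha_v+2\eps\eta_v\le\alpha_u-18\eps$. So \eqref{eq:tr1} and \eqref{eq:tr2} give
\begin{equation}\label{eq:band}
\min\Big\{1,\frac{[\Pr(Y_v>s)-2\eps\theta_v]_+}{\alpha_u-18\eps}\Big\}\le g_v(s)\le\min\Big\{1,\frac{\Pr(Y_v>s)}{\alpha_v}\Big\}.
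\end{equation}
The same holds for $f_v$ with $Z_v$ in place of $Y_v$.

\begin{lemma}[Caps are not too large]\label{lem:small}
The new state satisfies $\sum_{v\in C(u)}\pi_v\le2$ for every head $u$. For every light $v$, we have $\alpha_vD_v\le\E T_v$ and $h_v\le A_{\alpha_v}(Y_v)$.
\end{lemma}
\begin{proof}
We use induction from the root, where $D_\rt=0$. Suppose that $\alpha_uD_u\le\E T_u$. By \eqref{eq:tr1},
\begin{equation}\label{eq:piupper}
(\E T_u-3\eps\eta_vD_u)\,\pi_v\le\E V_v,
\end{equation}
which is also true if $\pi_v=0$. By \eqref{eq:alpha}, we have $3\eps\eta_v\le3/44$ and $D_u\le\frac43\E T_u$. So the factor in parentheses is at least $\E T_u/2$. If $\E T_u>0$, summing over $v$ gives $\sum_v\pi_v\le2$. If $\E T_u=0$, then all three arguments of the update are zero and $\pi_v$ does not change.

The same factor is at least $(\alpha_u-3\eps\eta_v)D_u\ge\alpha_vD_u$, so $\alpha_v\pi_vD_u\le\E V_v$. By \eqref{eq:band},
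\[
\alpha_v\int_{a_v}^{n_v}g_v\le\E T_v,\qquad\alpha_v\int_{a_v}^{n_v}f_v\le\E[Z_v-a_v]_+=\E T_v-\E V_v.
\]
Hence $\alpha_vD_v\le\E T_v$. Finally, $\Pr(Y_v>s)\le3/4\le\alpha_v$ for $s\ge a_v$. The part of the integral $A_{\alpha_v}(Y_v)$ above $a_v$ is therefore exactly $\E T_v/\alpha_v\ge D_v$. The part below $a_v$ is at least $\int_0^{a_v}g_v$ by \eqref{eq:band}.
\end{proof}

Write $A^*=A_{1-18\eps,\,2\eps}$.

\begin{lemma}[Caps are not too small]\label{lem:large}
For every light $v$, we have $h_v\ge A^*(Y_v)$. For every heavy $u$, we have $\sum_{v\in C(u)}h_v\ge A^*(Y_u)$.
\end{lemma}
\begin{proof}
By \eqref{eq:caps} and \eqref{eq:band}, $h_v\ge\int_0^{n_v}g_v\ge A_{1-18\eps,\,2\eps\theta_v}(Y_v)$. This gives the first claim. If $u$ is heavy, all vertices in $C(u)$ have the same head, so their values $\theta_v$ sum to at most $1$. The second claim follows from Lemma~\ref{lem:tails}(b).
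\end{proof}

The next lemma is the core of the proof.

\begin{lemma}[Caps can be passed down]\label{lem:split}
For every head $u$, we have $h_u\le\sum_{v\in C(u)}h_v$.
\end{lemma}
\begin{proof}
All sums are over $v\in C(u)$. Let $\Pi=\sum_v\pi_v$, $Z=\sum_vZ_v$ and $\beta=\alpha_u-2\eps$. By \eqref{eq:alpha}, $\beta\ge3/4$. Since $\sum_vV_v=\min\{T_u,\sum_vT_v\}$, we have
\begin{equation}\label{eq:Z}
Z=\max\Big\{\min\{Y_u,a_u\},\ \sum_v\min\{Y_v,a_v\}\Big\}.
\end{equation}
In particular, $\min\{Y_u,a_u\}\le Z\le Y_u$. Considering the cases $Y_u\le a_u$ and $Y_u>a_u$ separately also gives $[Z-a_u]_+=T_u-\sum_vV_v$.

\emph{The inherited shares.} We first show that
\begin{equation}\label{eq:shares}
\beta(1-\Pi)D_u\le\E[Z-a_u]_+.
\end{equation}
This is clear if $\Pi\ge1$. Otherwise every $\pi_v$ is less than $1$. With $\lambda=\eps D_u$, inequality \eqref{eq:tr2} reads
\[
(\E T_u-\lambda\eta_v)\pi_v\ge\E V_v-2\lambda\theta_v.
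\]
Summing and using $\eta_v\ge2$ gives $(\E T_u-2\lambda)\Pi\ge\sum_v\E V_v-2\lambda$. Equivalently,
\[
(\E T_u-2\lambda)(1-\Pi)\le\E T_u-\sum_v\E V_v=\E[Z-a_u]_+.
\]
By Lemma~\ref{lem:small}, $\E T_u-2\lambda\ge\beta D_u$, and \eqref{eq:shares} follows.

\emph{The rest of the cap.} Next we show that
\begin{equation}\label{eq:rest}
h_u-\Pi D_u\le A_\beta(Z).
\end{equation}
At the root both sides equal $N$. Otherwise, the left side is $\int_0^{a_u}g_u+(1-\Pi)D_u$. For $s<a_u$, the events $Z>s$ and $Y_u>s$ coincide, so $g_u(s)\le\min\{1,\Pr(Z>s)/\beta\}$ by \eqref{eq:band} at $u$. For $s\ge a_u$, we have $\Pr(Z>s)\le3/4\le\beta$. So the part of $A_\beta(Z)$ above $a_u$ equals $\E[Z-a_u]_+/\beta$, and \eqref{eq:shares} gives \eqref{eq:rest}.

\emph{Covering the rest.} By \eqref{eq:caps}, \eqref{eq:band} and $Y_v\ge Z_v$,
\[
h_v-\pi_vD_u\ge\int_0^{a_v}g_v+\int_{a_v}^{n_v}f_v\ge A_{\beta-16\eps,\,2\eps\theta_v}(Z_v).
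\]
By \eqref{eq:median}, the events $Z\ge a_u$ and $Z_v\ge a_v$ each have probability at least $1/4$. By \eqref{eq:Z}, $Z\le\max\{a_u,\sum_va_v\}$. Lemma~\ref{lem:tails}(c) with $\gamma=2\eps$ now gives
\[
\sum_vh_v-\Pi D_u\ge A_\beta(Z).
\]
Together with \eqref{eq:rest}, this proves the lemma.
\end{proof}

\subsection{Movement analysis}

With all sums over light vertices $v$, define
\begin{align*}
\Theta&=\sum_vw_v\big(\varphi_v[g_v;y_v]+\varphi_v[f_v;Z_v]+\varphi_v(\pi_v;V_v,T_u)\big),\\
\Phi^{\rm cap}&=\Theta+12\sum_vw_v|y_v-a_v|,\\
\Psi^{\rm cap}&=\sum_vw_v\big(\psi_v[g_v]+\psi_v[f_v]+D_u\tilde\psi_v(\pi_v)\big).
\end{align*}
These functions are bounded in terms of the tree and do not involve $\eps$. The potential $\Psi^{\rm cap}$ does not depend on $y$. We will repeatedly use that
\begin{equation}\label{eq:decay}
\sum_{v\in C(u)}w_v\pi_v\le w_u/8\qquad\text{for every head }u\ne\rt.
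\end{equation}

\begin{lemma}\label{lem:lip}
If $y$ and $a$ change while $f,g,\pi$ stay fixed, then $|\delta\Theta|\le7\norm{\delta y}_w+5\norm{\delta a}_w$. In particular, $\Phi^{\rm cap}$ is $19$-Lipschitz in $y$ with respect to $\norm\cdot_w$.
\end{lemma}
\begin{proof}
Use $G\le1$, $H(\pi_v)\le\pi_v/2$ and $|\delta Z_v|\le|\delta y_v|+|\delta V_v|$. The term of $v$ in $\Theta$ then changes by at most
\[
w_v\big(2|\delta y_v|+2|\delta V_v|+\pi_v|\delta T_u|/2\big).
\]
By Lemma~\ref{lem:fill} and $T_\rt=0$, we have $\norm{\delta V}_w\le(2+\frac1{16})\norm{\delta T}_w$. By \eqref{eq:decay}, the terms with $\pi_v$ sum to at most $\frac1{16}\norm{\delta T}_w$. So $|\delta\Theta|\le2\norm{\delta y}_w+5\norm{\delta T}_w$. Finally, $\norm{\delta T}_w\le\norm{\delta y}_w+\norm{\delta a}_w$.
\end{proof}

\begin{lemma}\label{lem:move}
The update satisfies $\E\,\delta\Phi^{\rm cap}+\eps\,\delta\Psi^{\rm cap}\le-\eps\norm{\delta h}_w/6$, where $\Phi^{\rm cap}$ is evaluated at $Y$.
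\end{lemma}
\begin{proof}
Let
\[
r_v=|\delta a_v|+\int_0^{n_v}\big(|\delta f_v|+|\delta g_v|\big)+D_u'|\delta\pi_v|,\qquad R=\sum_vw_vr_v.
\]
By \eqref{eq:caps}, $|\delta D_v|\le r_v+\pi_v|\delta D_u|$ and $|\delta h_v|\le r_v+|\delta D_v|$. With \eqref{eq:decay}, the first inequality gives $\norm{\delta D}_w\le R+\norm{\delta D}_w/8$. Hence $\norm{\delta D}_w\le2R$ and $\norm{\delta h}_w\le3R$.

Step~1 lowers $12\sum_vw_v\E|Y_v-a_v|$ by at least $6\norm{\delta a}_w$. By Lemma~\ref{lem:lip}, it raises $\E\Theta$ by at most $5\norm{\delta a}_w$. So it lowers $\E\Phi^{\rm cap}$ by at least $\norm{\delta a}_w\ge\eps\norm{\delta a}_w$. For Steps~2 and~3, we sum \eqref{eq:tr0} over all trackers with weights $w_v$. In Step~3 this inequality multiplies the old value $\tilde\psi_v(\pi_v)$ by $D_u'$, whereas the old potential multiplies it by $D_u$. Altogether,
\[
\E\,\delta\Phi^{\rm cap}+\eps\,\delta\Psi^{\rm cap}\le-\eps R+\eps\sum_vw_v|\delta D_u|\,|\tilde\psi_v(\pi_v)|.
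\]
Now $|\tilde\psi_v(\pi_v)|=|\pi_v-3\eta_vH(\pi_v)|\le2\pi_v$. By \eqref{eq:decay}, the last sum is at most $\norm{\delta D}_w/4\le R/2$. The right side is therefore at most $-\eps R/2\le-\eps\norm{\delta h}_w/6$.
\end{proof}

\section{The algorithm on HSTs and general metrics}\label{sec:alg}

We keep two cap states. The first has $N=1$, is evaluated at $y\in\Delta$, and gives caps $h_v$. The second has $N=n-1$, is evaluated at $\bar y=(1-y_i)_{i\in M}$, and gives caps $\bar h_v$. We call $\ell_v=n_v-\bar h_v$ the \emph{floor} of $v$. Note that $\ell_\rt=h_\rt=1$. For a set $B$ of light vertices, write $\ell(B)=\sum_{v\in B}\ell_v$ and $h(B)=\sum_{v\in B}h_v$.

\subsection{Pivots}

Heavy vertices have no cap or floor. To decide how much mass to send to them, we use one more estimate. At each vertex $v\ne\rt$, we keep a step function $e_v\colon[0,n_v]\to[0,1]$, which is a tracker of type $(1,1,2,18)$. The \emph{pivot} of $v$ is $m_v=\int_0^{n_v}e_v$. With $\varphi$ and $\psi$ of this type, put
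\[
\Phi^{\rm piv}=\sum_{v\ne\rt}w_v\varphi[e_v;y_v],\qquad\Psi^{\rm piv}=\sum_{v\ne\rt}w_v\psi[e_v].
\]
The potential $\Phi^{\rm piv}$ is $1$-Lipschitz in $y$ with respect to $\norm\cdot_w$. We update $e_v(s)$ with $(\Pr(Y_v>s),1,\eps)$. By \eqref{eq:tr0},
\begin{equation}\label{eq:pivmove}
\E\,\delta\Phi^{\rm piv}+\eps\,\delta\Psi^{\rm piv}\le-\eps\norm{\delta m}_w.
\end{equation}

Call a triple of two cap states and functions $(e_v)$ \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(A1)] $\ell_v\le h_v$ for every light $v$, and $\ell_i\ge0$ for every leaf $i$.
\item[(A2)] $\ell(C(u))\le m_u\le h(C(u))$ for every heavy $u$.
\item[(A3)] $\ell(C(u))\le\ell_u$ and $h_u\le h(C(u))$ for every head $u$.
\end{enumerate}

\begin{lemma}\label{lem:adm}
Updating any triple with a random $Y\in\Delta$ yields an admissible triple. Moreover, with $\alpha=1-22\eps\log n$, every leaf $i$ satisfies $\ell_i\ge1-A_\alpha(1-Y_i)$ and $h_i\le A_\alpha(Y_i)$ after the update.
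\end{lemma}
\begin{proof}
We again omit the primes. The bounds at the leaves are Lemma~\ref{lem:small} for the two cap states, and they imply $\ell_i\ge0$. Condition (A3) is Lemma~\ref{lem:split} for the two cap states.

Let $p=\Pr(Y_v>s)$. If $e_v(s)>0$, then \eqref{eq:tr1} gives $(1-18\eps)e_v(s)\le p-2\eps$. If $e_v(s)<1$, then \eqref{eq:tr2} gives $(1-16\eps)e_v(s)\ge p-4\eps$, which implies $(1-18\eps)(1-e_v(s))\le(1-p)-2\eps$. Integrating over $s\in[0,n_v]$, we obtain
\[
m_v\le A^*(Y_v),\qquad n_v-m_v\le A^*(n_v-Y_v).
\]
Now apply Lemma~\ref{lem:large} to both cap states. It gives $\ell_v\le m_v\le h_v$ for light $v$, and it gives (A2).
\end{proof}

\subsection{From caps to an allocation}

\begin{lemma}\label{lem:alloc}
To each admissible triple we can assign an allocation $x\in\Delta$ with $\ell_i\le x_i\le h_i$ at all leaves, in such a way that any two admissible triples satisfy
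\[
\norm{\delta x}_w\le10\big(\norm{\delta h}_w+\norm{\delta\ell}_w+\norm{\delta m}_w\big).
\]
\end{lemma}
\begin{proof}
We start with $x_\rt=1$ and proceed downwards, maintaining $\ell(C(u))\le x_u\le h(C(u))$ at every internal vertex $u$. At the root this holds by (A3).

Let $B$ be the set of light children of $u$, in a fixed order. Let $m^*=m_{u^*}$ if $u$ has a heavy child $u^*$, and $m^*=0$ otherwise. For $v\in B$, set
\[
x_v=\ell_v+\Fill\big(x_u-m^*-\ell(B);\,(h_{v'}-\ell_{v'})_{v'\in B}\big)_v.
\]
Then $x_v\in[\ell_v,h_v]$, so by (A3) the invariant holds at $v$ if $v$ is internal. The total $\sum_{v\in B}x_v$ is the point of $[\ell(B),h(B)]$ nearest to $x_u-m^*$. If there is no heavy child, then $B=C(u)$ and this total is $x_u$.

Otherwise, set $x_{u^*}=x_u-\sum_{v\in B}x_v$. This is the point of $I=[x_u-h(B),x_u-\ell(B)]$ nearest to $m^*$. Let $J=[\ell(C(u^*)),h(C(u^*))]$. Since $C(u)$ is the disjoint union of $B$ and $C(u^*)$, the invariant at $u$ says that $I$ meets $J$. By (A2), $m^*\in J$. The point $x_{u^*}$ lies between $m^*$ and any point of $I\cap J$, so it lies in $J$. This is the invariant at $u^*$. At the leaves we have $x_i\ge\ell_i\ge0$, so $x\in\Delta$.

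For the movement, let $b_u=|\delta m^*|+\sum_{v\in B}(|\delta h_v|+|\delta\ell_v|)$. Lemma~\ref{lem:fill} with unit weights gives $\sum_{v\in B}|\delta x_v|\le|\delta x_u|+4b_u$. Including the heavy child, the children of $u$ change by at most $3|\delta x_u|+8b_u$ in total. They all have weight $d_u$, and $d_u\le w_u/16$ if $u\ne\rt$. Summing over $u$ gives
\[
\norm{\delta x}_w\le\tfrac3{16}\norm{\delta x}_w+8\big(\norm{\delta h}_w+\norm{\delta\ell}_w+\norm{\delta m}_w\big),
\]
and the bound follows.
\end{proof}

\subsection{Competitive analysis}

\begin{proof}[Proof of Theorem~\ref{thm:hst}]
By Lemma~\ref{lem:reduction}, it suffices to give an $(O(1),L)$-system. Its states are the admissible triples, and $x(\xi)$ is given by Lemma~\ref{lem:alloc}. Let $\Phi$ be $60$ times the sum of $\Phi^{\rm piv}$ and the two potentials $\Phi^{\rm cap}$. Define $\Psi$ in the same way. Both are bounded. By Lemma~\ref{lem:lip} and \eqref{eq:norms}, $\Phi$ is $K$-Lipschitz in $y$ for $K=60\cdot39\cdot3$.

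Given $\xi$, $Y$ and $\eps$, let $\xi'$ be the updated triple. It is a state by Lemma~\ref{lem:adm}. Combining Lemma~\ref{lem:move} for both cap states with \eqref{eq:pivmove}, Lemma~\ref{lem:alloc} and \eqref{eq:norms}, we get
\[
\E\,\delta\Phi+\eps\,\delta\Psi\le-10\eps\big(\norm{\delta h}_w+\norm{\delta\ell}_w+\norm{\delta m}_w\big)\le-\eps\norm{\delta x}.
\]
This is \eqref{eq:R1}. By Lemmas~\ref{lem:adm} and~\ref{lem:alloc}, we can apply Lemma~\ref{lem:tails}(a) at each leaf with $\alpha=1-\eps L/4$. So every cost function satisfies
\[
c(x(\xi'))\le\frac{\E c(Y)}{1-\eps L/4}\le(1+\eps L)\,\E c(Y),
\]
which is \eqref{eq:R2}.

It remains to check that every $y\in\Delta$ is the allocation of some state. Update an arbitrary triple with the deterministic vector $Y=y$. By Lemmas~\ref{lem:adm} and~\ref{lem:alloc}, the resulting state satisfies $y_i\le\ell_i\le x_i\le h_i\le y_i$ at every leaf.
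\end{proof}

\subsection{General metrics}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:ultra}]
Suppose that there is a finitely supported random $16$-HST $\mathcal T$ on $M$ such that $d\le d_{\mathcal T}$ always and $\E\,d_{\mathcal T}\le\kappa d$. Routing along a fixed optimal transport shows that $\norm z\le\norm z_{\mathcal T}$ and $\E\norm z_{\mathcal T}\le\kappa\norm z$. On each tree in the support, run the algorithm $x^{\mathcal T}$ of Theorem~\ref{thm:hst} with parameter $\kappa$, and play $x(t)=\E\,x^{\mathcal T}(t)$. By convexity,
\begin{align*}
\Ser(x)&\le\Ser(y)+\E\,\Mov_{\mathcal T}(y)/\kappa+O(1)\le\Ser(y)+\Mov(y)+O(1),\\
\Mov(x)&\le\E\,\Mov_{\mathcal T}(x^{\mathcal T})\le O(\kappa\log n)\big(\Ser(y)+\Mov(y)\big)+O(1).
\end{align*}

An ultrametric becomes a $16$-HST when its distances are rounded up to powers of $16$, so we can take $\kappa=16$. A weighted star with distances $w_i+w_j$ is within a factor $2$ of the ultrametric $2\max\{w_i,w_j\}$, so we can take $\kappa=32$. This proves Theorem~\ref{thm:ultra}.

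By~\cite{FRT04}, every $n$-point metric $d$ has a random ultrametric that always dominates $d$ and has expectation at most $O(\log n)\,d$. By Carath\'eodory's theorem we may assume finite support. After rounding, we can take $\kappa=O(\log n)$. This proves Theorem~\ref{thm:general}.
\end{proof}

\subsection{Lower bounds}

Bubeck, Coester and Rabani~\cite{BCR23} proved that the randomized competitive ratio of MTS is $\Omega(\log n)$ on every $n$-point metric and $\Omega(\log^2n)$ on some $n$-point metrics. These bounds apply to MAP, which contains randomized MTS as the case of linear costs. They also apply if the costs must be non-increasing, by~\cite[Appendix~B]{BC22}. A constant cost function shows that the service cost cannot be better than $1$-competitive. So the optimal ratio for MAP is $\Theta(\log^2n)$ in the worst case, and $\Theta(\log n)$ on every ultrametric.

\section{Conclusion}\label{sec:conclusion}

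On general metrics and on HSTs, arbitrary separable convex costs admit the same asymptotic guarantees as linear costs, including the refined ones. It would be interesting to know whether MAP and randomized MTS have the same competitive ratio, up to a constant factor, on each individual metric.

Our algorithm solves a game in each step and averages over the resulting states, and we make no claim about its running time. An efficient version, perhaps with explicit dynamics like those of~\cite{BC22,CL19}, remains to be found. We also leave open the gap between $\Omega(n)$ and $O(n^2)$ in~\cite{BC22} for deterministic algorithms with non-convex costs.

\end{document}
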